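\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
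\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\overline{C}}

\numberwithin{equation}{section}

\begin{document}

\title{Homology of map superalgebras of type $W$ and higher extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(n)$, $n \ge 2$, be the simple Lie superalgebra of derivations of a Grassmann algebra on $n$ generators, and let $A$ be an arbitrary commutative algebra, both over an algebraically closed field of characteristic zero. We prove a theorem of Loday--Quillen--Tsygan type for the map superalgebra $W(n) \otimes A$, which determines its homology in all degrees up to $2n-2$. The homology vanishes in positive degrees below $n$ and equals $\Omega_A^{n-1}/d\Omega_A^{n-2}$ in degree $n$. In the whole range it is a direct sum of cohomology groups of Hodge truncations of the derived de Rham complex of $A$. We also express higher extensions between the trivial module and an infinite family of irreducible evaluation modules in terms of Schur functors of the cotangent complex of $A$.
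\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of Lie algebras and superalgebras connects representation theory with several other subjects. It produces characteristic classes of foliations \cite{GF70, God73}, it underlies cyclic homology \cite{LQ84, Tsy83}, and it explains constant term identities \cite{FGT08}. In supersymmetric gauge theory it describes spaces of local operators (see, for instance, \cite{Kha26}).

For Lie superalgebras, cohomology is needed already at the level of finite-dimensional modules, since these are rarely completely reducible. Once the irreducible modules are known, the next problem is to find the extension groups between them. This is hardest for the simple Lie superalgebras of Cartan type, where arguments based on a Casimir element are not available.

This paper concerns that problem for map superalgebras. Given a Lie superalgebra $\g$ and an affine scheme $X = \Spec A$ over a field $\kk$, the corresponding map superalgebra is $\g \otimes A$, the Lie superalgebra of regular maps from $X$ to $\g$. For $\g$ simple and $A$ finitely generated, Calixto and Macedo \cite{CM19} completed the classification of finite-dimensional irreducible modules begun by Savage \cite{Sav14}, also in an equivariant setting. They studied first extensions between these modules in \cite{CM19, CM21}, and they reduced higher extensions to cohomology groups of $\g \otimes A$. The most basic of these groups is $\Ext^k_{\g \otimes A}(\kk, \kk) = \h_k(\g \otimes A)^*$.

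Few results on $\h_k(\g \otimes A)$ hold for every $A$. If $\g$ is a simple Lie algebra, then $\h_2(\g \otimes A) = \Omega^1_A/dA$ by a theorem of Kassel \cite{Kas84}, and Iohara and Koga \cite{IK01} treated $\h_2$ for basic classical Lie superalgebras. Second extensions with nontrivial coefficients were studied for Lie algebras in \cite{BDMN}. In higher degrees the model result is the theorem of Loday--Quillen and Tsygan \cite{LQ84, Tsy83}, which expresses $\h_k(\gl_n \otimes A)$ for $k \le n$ through the cyclic homology of $A$. Teleman's survey \cite{Tel03} describes the attempts to extend it to other reductive Lie algebras.

Here we prove a theorem of this kind for the Cartan type Lie superalgebra $\g = W(n)$. In Theorem~\ref{thm:main} we show that, for every commutative algebra $A$ and all $0 < k \le 2n-2$, there is a natural isomorphism
\[
\h_k(W(n) \otimes A) \cong \HC^{(n-1)}_{k-1}(A) \oplus \bigoplus_v \h^{t_v - k}\big(\dR^{[a_v, b_v)} A\big).
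\]
The first summand is one Hodge component of cyclic homology. The others are cohomology groups of truncations of the derived de Rham complex, with explicit integers $a_v$, $b_v$, $t_v$. They are indexed by monomials of the kind that form the Vey basis in the theory of foliations. No smoothness or finiteness condition is imposed on $A$. For $A = \kk$ the homology was computed by Fuks and Leites \cite{FL84}. Dotsenko \cite{Dot23} proved theorems of Loday--Quillen--Tsygan type for Lie algebras of derivations as the number of generators tends to infinity. The classes above lie in degrees at least $n$, so they are invisible in such a limit.

We also treat nontrivial irreducible coefficients. To each nonempty partition $\lambda$ with $\ell < n$ parts corresponds an irreducible $W(n)$-module $L_\lambda$ of tensor fields. In Theorem~\ref{thm:irred} we compute the extension groups from the trivial module to the evaluation of $L_\lambda$ at any rational point of $X$, in all degrees below $|\lambda| + n - \ell$.

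The proofs reduce to the case where $A$ is a polynomial algebra in very many variables, which turns out to be the easiest one. An element $\sum u_i \partial_i$ of $W(n) \otimes A$ is the differential of the Koszul complex of $u_1, \dots, u_n$. Localizing the cochain complex with respect to such elements, in the spirit of Duflo and Serganova \cite{DS05}, we pass to coherent cohomology of the space of formal submanifolds of codimension $n$. (The use of differentials as coordinates on a Hilbert scheme goes back to \cite{CK02}.) We then describe submanifolds by parametrizations instead of equations. This exchanges $n$ odd variables for many even ones, and a counting argument of Gelfand and Fuks \cite{GF70} gives an upper bound for the homology. Explicit cocycles show that the bound is attained.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains our conventions and two homological lemmas. In Section~\ref{sec:formal} we study the space of formal submanifolds and deduce the upper bound (see Proposition~\ref{prop:bound}). In Section~\ref{sec:transgression} we construct the comparison map and show that it is onto for polynomial algebras (see Proposition~\ref{prop:onto}). In Section~\ref{sec:ext} we prove the two theorems, and we end with examples and a remark on what is left open.

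\section{Notation and Preliminaries} \label{sec:prelim}

\subsection{Notation}

We work over an algebraically closed field $\kk$ of characteristic zero. The letter $A$ denotes a purely even, associative, commutative algebra with unit, and $\Omega^\bullet_A$ is its de Rham complex. Signs are governed by parity alone, and all differentials are odd. We write $p(j)$ for the number of partitions of $j$, and $S_\lambda$ for the Schur functor of a partition $\lambda$. The size of $\lambda$ is $|\lambda|$ and its number of parts is $\ell(\lambda)$.

\subsection{The Lie superalgebra $W(n)$} \label{ss:W}

Fix $n \ge 2$. Let $\Lambda$ be the Grassmann algebra on $\theta_1, \dots, \theta_n$, and let $\partial_i = \partial/\partial\theta_i$.

\begin{center}\textit{
Throughout the paper, $\g$ is the Lie superalgebra $W(n)$ of superderivations of $\Lambda$.
}\end{center}

There is a grading $\g = \bigoplus_{j \ge -1} \g_j$, where $\g_j$ is spanned by the elements $\theta^S \partial_i$ with $S \subseteq \{1, \dots, n\}$ and $|S| = j+1$. Let $V$ be the vector space $\g_{-1}$, so that $\g_0 = \gl(V) \cong \gl_n$. Every rational $GL(V)$-module $E$ is a $\g_{\ge 0}$-module on which $\g_{\ge 1}$ acts by zero. By \cite{BL83}, the $\g$-module coinduced from an irreducible $E$ is irreducible unless $E = S^a V^*$ or $E = \det V \otimes S^a V$ for some $a \ge 0$. In particular,
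\[
L_\lambda = \Hom_{U(\g_{\ge 0})}(U(\g), S_\lambda V), \qquad 0 < \ell(\lambda) < n,
\]
is a finite-dimensional irreducible $\g$-module.

\subsection{Cohomology of map superalgebras} \label{ss:cochains}

For a Lie superalgebra $\mathfrak s$, let $C_k(\mathfrak s) = S^k(\Pi \mathfrak s)$ be its Chevalley--Eilenberg chains, where $\Pi$ reverses parity. If $M$ is a finite-dimensional $\mathfrak s$-module, then $\Ext^k_{\mathfrak s}(\kk, M) = \h_k(\mathfrak s, M^*)^*$.

Let $P = \kk[x_1, \dots, x_d]$ and $\sfm = (x_1, \dots, x_d)$, and let $T = (\sfm/\sfm^2)^*$. We refer to the degree in $x$ as the \emph{weight}, and indicate it by a subscript. Both $x_\nu$ and $dx_\nu$ have weight one. For cochains we give the dual of a space of weight $w$ the same weight $w$; thus $T$ has weight one. We write $Z^i \subseteq \Omega^i_P$ for the space of closed $i$-forms.

Let $C$ be the graded dual of $C_\bullet(\g \otimes P)$. It is the free supercommutative algebra on the coefficients of $n$ even series
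\[
\xi^i = \sum_{S, \alpha} \xi^i_{S, \alpha}\, \theta^S x^\alpha, \qquad 1 \le i \le n,
\]
and its differential $\delta$ is determined by
\begin{equation} \label{eq:delta}
\delta \xi^i = -\sum_j \xi^j\, \partial_j \xi^i .
\end{equation}
We give $\xi^i_{S, \alpha}$ the \emph{ghost degree} $|S|$. By \eqref{eq:delta}, $\delta$ raises ghost degree by one and preserves weight.

Put $u_i = \xi^i|_{\theta = 0}$ and $\Theta^i_j = \partial_j \xi^i$. The generators of ghost degree zero are the coefficients of the $V$-valued series $u = (u_i)$, and
\begin{equation} \label{eq:deltau}
\delta u = -\Theta|_{\theta = 0}\, u .
\end{equation}
Hence the constant terms $u_i(0)$ generate a differential ideal. The quotient $\bC = C/(u(0))$ is the graded cochain algebra of the subalgebra
\[
\fl = \g_{\ge 0} + \g \otimes \sfm \subseteq \g \otimes P .
\]
The graded cochain complex of $\fl$ with coefficients in a rational $GL(V)$-module $E$ is $\bC \otimes E$, with differential $\delta + \Theta_0$. Here $\Theta_0$ is the value of $\Theta$ at $\theta = x = 0$, and $E$ is placed in ghost degree zero.

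The grading element of $\g$ lies in $\fl$, so it acts by zero on cohomology. The ghost degree of a generator dual to $\g_j \otimes P$ exceeds its cochain degree by $j$. It follows that
\begin{equation} \label{eq:ghost}
\h^k(C)_w = \big(\h_k(\g \otimes P)_w\big)^*, \qquad
\h^r(\bC \otimes S_\lambda V)_w = \big(\h_{|\lambda| + r}(\fl, S_\lambda V^*)_w\big)^*,
\end{equation}
where the left-hand sides are graded by ghost degree. From now on, $C$ and $\bC$ are always graded in this way.

\subsection{Derived de Rham complexes} \label{ss:dR}

For $0 \le a < b$, let $\Omega_A^{[a,b)}$ be the complex $\Omega^a_A \to \dots \to \Omega^{b-1}_A$, with $\Omega_A^i$ in degree $i$. Choose a simplicial resolution $P_\bullet \to A$ by polynomial algebras, possibly in infinitely many variables, and set
\[
\dR^{[a,b)} A = \Tot \Omega^{[a,b)}_{P_\bullet}.
\]
Up to canonical quasi-isomorphism this does not depend on $P_\bullet$, and for smooth $A$ it is quasi-isomorphic to $\Omega_A^{[a,b)}$. The Hodge components of cyclic and Hochschild homology are (see \cite{BV88, Lod92})
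\begin{equation} \label{eq:HC}
\HC^{(i)}_r(A) = \h^{2i-r}\big(\dR^{[0,i+1)} A\big), \qquad
\HH^{(i)}_r(A) = \h^{2i-r}\big(\dR^{[i,i+1)} A\big).
\end{equation}
By the Eilenberg--Zilber and K\"unneth theorems, symmetric powers preserve weak equivalences in characteristic zero. Therefore
\begin{equation} \label{eq:resolve}
\Tot C_\bullet(\g \otimes P_\bullet) \longrightarrow C_\bullet(\g \otimes A)
\end{equation}
is a quasi-isomorphism.

If $\sfm \subset A$ is an ideal with $A/\sfm = \kk$, let $\sfm_\bullet \subset P_\bullet$ be its preimage. The simplicial vector space $\mathbb L_\sfm = \sfm_\bullet/\sfm_\bullet^2$ is the fibre at $\sfm$ of the cotangent complex of $A$.

\subsection{Two homological lemmas}

The first lemma will be used to replace localizations of $C$ and $\bC$ by de Rham complexes.

\begin{lemma} \label{lem:deRham}
Let $B$ be a differential graded algebra that is freely generated, as a graded-commutative algebra over $R = B^0$, by free $R$-modules $M^j$ in degrees $j \ge 1$. Let $R_0 \subseteq R$ be a subalgebra killed by the differential. Suppose that the sequence
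\begin{equation} \label{eq:linear}
0 \to \Omega^1_{R/R_0} \to M^1 \to M^2 \to \cdots,
\end{equation}
given by the linear part of the differential, is split exact. Then the natural map $\Omega^\bullet_{R/R_0} \to B$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both algebras by the powers of the ideal of elements of positive degree. The filtrations are finite in each degree. The associated graded map is obtained by applying the free graded-commutative $R$-algebra functor to $\Omega^1_{R/R_0}[-1] \to M^\bullet$. This map is a homotopy equivalence by hypothesis, and in characteristic zero the functor preserves homotopy equivalences.
\end{proof}

Let $U$ and $T$ be vector spaces of dimensions $m$ and $m+n$. Over $\kk[\Hom(U,T)]$, let $K_\lambda$ be the Schur complex of the universal map $U \to T$ (see \cite[\S 2.4]{Wey03}). Its term of degree $-q$ is the free module on $\bigoplus_{|\nu| = q} S_{\nu'}U \otimes S_{\lambda/\nu}T$, where $\nu'$ is the conjugate of $\nu$. Let $\Sigma \subset \Hom(U,T)$ be the locus of non-injective maps. Away from $\Sigma$, the complex $K_\lambda$ resolves $S_\lambda$ of the cokernel.

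\begin{lemma} \label{lem:depth}
If $\ell(\lambda) \le \ell \le n$, then the local cohomology $\h^j_\Sigma(K_\lambda)$ vanishes for $j \le n - \ell$.
\end{lemma}

\begin{proof}
By \cite[\S 2]{FI03}, it suffices to prove the same vanishing for the local cohomology at the maximal ideal of each local ring at a point of $\Sigma$. Suppose the kernel at that point has dimension $\rho \ge 1$. The local ring is regular of dimension at least $\rho(n+\rho)$. Over it, the universal map is the direct sum of an isomorphism and a map whose source has rank $\rho$. So $K_\lambda$ is homotopy equivalent to a free complex involving only partitions $\nu \subseteq \lambda$ with at most $\rho$ columns. Such a complex lies in degrees at least $-\rho\ell$. Its local cohomology thus lies in degrees at least $\rho(n + \rho - \ell) \ge n + 1 - \ell$.
\end{proof}

\section{Formal submanifolds} \label{sec:formal}

\begin{center}\textit{
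In this section, $P$ has $d = m+n$ variables, where $m \ge 2n$.
}\end{center}

\subsection{The space of formal submanifolds}

Let $\cJ$ be the scheme of smooth formal submanifolds of dimension $m$ through the origin of $T$, that is, the inverse limit of the varieties of their finite jets. It has a finite affine cover by charts $\cJ_I$, indexed by the $n$-element subsets $I \subset \{1, \dots, d\}$. Write $y = (x_\nu)_{\nu \in I}$ and $z = (x_\nu)_{\nu \notin I}$. Then $\cJ_I$ consists of the graphs $y = g(z)$ with $g(0) = 0$, and $\mathcal O(\cJ_I)$ is the polynomial algebra on the coefficients of $g$.

Let $N$ be the vector bundle on $\cJ$ whose fibre is the normal space at the origin. It is a quotient of rank $n$ of the trivial bundle $T$. For a rational $GL(V)$-module $E$, we denote the associated bundle by $E(N)$. Dilations of $T$ act on these bundles and grade their cohomology by weight.

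\subsection{Submanifolds given by parametrizations}

Let $U = \kk^m$, with coordinates $z_1, \dots, z_m$. Let $O$ be the algebra of polynomial functions on the space of formal maps $f \colon (U, 0) \to (T, 0)$. Let $G$ be the group of formal automorphisms of $(U,0)$, and let $\mathfrak u$ be the Lie algebra of its pro-unipotent radical, with continuous dual $\mathfrak u^\vee$. As $GL(U)$-modules,
\[
O = S^\bullet\Big(\bigoplus_{r \ge 1} S^r U \otimes T^*\Big), \qquad
\mathfrak u^\vee = \bigoplus_{r \ge 2} S^r U \otimes U^* .
\]
The cohomology of a rational $G$-module $M$ is computed by the complex $(\Lambda^\bullet \mathfrak u^\vee \otimes M)^{GL(U)}$ (see \cite{Hoc61}). The proof of the next lemma is the counting argument of Gelfand and Fuks \cite{GF70}, with the factor $O$ added.

Let $\gamma^k_{il}$ be the coordinates on quadratic vector fields, and consider the matrix $B$ with entries $B^k_l = \sum_i \gamma^k_{il}\, dz_i \in \mathfrak u^\vee \otimes U^*$. Let $f_1$ denote the linear part of $f$.

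\begin{lemma} \label{lem:GF}
For $0 \le q \le m$ and $j \ge 0$, there is an isomorphism
\[
\bigoplus_{|\mu| = j} \Lambda^{q-j} T^* \longrightarrow \big(\Lambda^j \mathfrak u^\vee \otimes O \otimes \Lambda^q U^*\big)^{GL(U)},
\qquad (\alpha_\mu) \longmapsto \sum_\mu \Big(\prod_r \tr B^{\mu_r}\Big)\, f_1^* \alpha_\mu .
\]
\end{lemma}

\begin{proof}
By the first fundamental theorem of invariant theory, the target is spanned by complete contractions of $\Lambda^q U^*$ with products of factors $S^r U \otimes T^*$ and $S^r U \otimes U^*$. Each factor has positive degree for the centre of $GL(U)$, and these degrees add up to $q$. On the other hand, a contraction vanishes if two indices of $\Lambda^q U^*$ are paired with the same symmetric factor. So a nonzero contraction has exactly $q$ factors, each of degree one and each paired with one index of $\Lambda^q U^*$. The remaining indices join the $j$ factors $S^2U \otimes U^*$ into cycles. This proves surjectivity.

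For injectivity, let $\sigma$ be a permutation of $\{1, \dots, j\}$. Evaluate a cochain on the vector fields $z_i^2\, \partial/\partial z_{\sigma(i)}$, $1 \le i \le j$, and on a linear map $f$ that depends only on $z_{j+1}, \dots, z_q$. The product $\prod_r \tr B^{\mu_r}$ gives a nonzero multiple of $dz_1 \cdots dz_j$ if $\mu$ is the cycle type of $\sigma$, and zero otherwise. Varying $\sigma$ and $f$, we recover every $\alpha_\mu$.
\end{proof}

\begin{proposition} \label{prop:J}
\leavevmode
\begin{enumerate}[$(a)$]
\item For $a \ge 0$ and $0 \le j \le n-2$, the space $\h^j(\cJ, \det N \otimes S^a N)$ is concentrated in weight $w = n+j+a$ and has dimension $p(j) \dim Z^{n+j}_w$.
\item If $0 < \ell(\lambda) < n$, then $\h^0(\cJ, S_\lambda N) = S_\lambda T$, and $\h^j(\cJ, S_\lambda N) = 0$ for $0 < j < n - \ell(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The immersions form the open subscheme $\{f_1 \notin \Sigma\}$ of $\Spec O$. Taking images makes it a $G$-torsor over $\cJ$. This torsor is trivial over $\cJ_I$, because an immersion with image $y = g(z)$ has the form $(\phi, g \circ \phi)$ for a unique $\phi \in G$. The $G$-module $\mathcal O(G) \otimes M$ is injective for any vector space $M$, and its invariants are $M$. Hence the cohomology of a vector bundle on $\cJ$ is the $G$-hypercohomology of the \v Cech complex of its pull-back.

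Extend the scalars of $K_\lambda$ to $O$, which is flat over $\kk[\Hom(U,T)]$. On the immersions it resolves the pull-back of $S_\lambda N$. By Lemma~\ref{lem:depth}, the cone of the map from $K_\lambda$ to its \v Cech complex has no cohomology in degrees below $n - \ell$. Thus
\begin{equation} \label{eq:GvsJ}
\h^j(G, K_\lambda) \cong \h^j(\cJ, S_\lambda N) \qquad \text{if } \ell(\lambda) \le \ell \text{ and } j < n - \ell .
\end{equation}
The same holds after twisting $K_\lambda$ by $\det T \otimes \det U^*$ and $S_\lambda N$ by $\det N$.

For part (b), observe that the centre of $GL(U)$ acts with positive degrees on $\mathfrak u^\vee$, on the generators of $O$, and on $S_{\nu'}U$ for $\nu \neq \varnothing$. So the complex that computes $\h^\bullet(G, K_\lambda)$ reduces to $S_\lambda T$ in degree zero.

For part (a), take $\lambda = (a)$ and $\ell = 1$. The term of degree $-q$ of the twisted complex is
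\[
O \otimes \det T \otimes S^{a-q}T \otimes \Lambda^{m-q}U^*,
\]
and the differential is multiplication by $f_1 \in O \otimes T \otimes U^*$. By Lemma~\ref{lem:GF}, its $G$-hypercohomology is computed by a double complex whose term of bidegree $(j, -q)$ is
\[
\big(S^{a-q}T \otimes \det T \otimes \Lambda^{m-q-j}T^*\big)^{\oplus p(j)} = \big(S^{a-q}T \otimes \Lambda^{n+j+q}T\big)^{\oplus p(j)} .
\]
This term has weight $n+j+a$, so the differential that raises $j$ is zero. By the formula in Lemma~\ref{lem:GF}, the other differential is the Koszul differential on each of the $p(j)$ copies. Each copy is therefore dual to the weight $n+j+a$ part of $\Omega_P^{n+j} \to \Omega_P^{n+j+1} \to \cdots$. By the Poincar\'e lemma it has cohomology only for $q = 0$, where we obtain the dual of $Z^{n+j}_{n+j+a}$. Now \eqref{eq:GvsJ} finishes the proof.
\end{proof}

\subsection{Submanifolds given by equations}

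We now relate $\cJ$ to the cochains of Section~\ref{ss:cochains}. A cocycle of $\gl_n$, evaluated on $\Theta_0$, gives a cocycle in $\bC$. Moreover, by \eqref{eq:deltau}, the linear part $du(0) \in \bC \otimes \Hom(T,V)$ of $u$ is a cocycle.

\begin{proposition} \label{prop:ss}
For every finite-dimensional rational $GL(V)$-module $E$, there is a weight-graded spectral sequence with
\[
E_2^{j,s} = \h^j(\cJ, E(N)) \otimes \h^s(\gl_n),
\]
whose abutment is $\h^r(\bC \otimes E)$ in all degrees $r < m$. If $E = S_\lambda V$, $t \in S_\lambda T$ and $\eta$ is a cocycle of $\gl_n$, then the edge map sends the cocycle $\eta(\Theta_0) \cdot S_\lambda(du(0))t$ to $t \otimes [\eta]$.
\end{proposition}

\begin{proof}
The algebra $\bC$ is free over the polynomial algebra on the entries of $du(0)$. The matrices of rank less than $n$ form a locus of codimension $m+1$. So in degrees $r < m$ we may replace $\bC \otimes E$ by its \v Cech complex with respect to the maximal minors of $du(0)$.

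Fix a chart $I$, let $h = (\partial u/\partial y)(0)$, and put $\bC_I = \bC[\det h^{-1}]$ and $R = \bC_I^{\,0}$. The equations $u = 0$ define a graph $y = g(z)$ with coefficients in $R$. We can write $u(z,y) = v(z, y - g(z))$ for a unique $v$ with $v(z,0) = 0$ and $(\partial v/\partial y)(0) = h$. The coefficients of $g$ and $v$ give an isomorphism
\begin{equation} \label{eq:product}
\Spec R \cong \cJ_I \times GL_n \times \mathbb A^\infty .
\end{equation}
Let $R_0 = \mathcal O(\cJ_I)$. Apply $\delta$ to the identity $u(z, g(z)) = 0$. The term $(\delta u)(z, g(z))$ vanishes by \eqref{eq:deltau}, and $\partial u/\partial y$ is invertible. Hence $\delta g = 0$, so $\delta$ kills $R_0$.

We check the hypothesis of Lemma~\ref{lem:deRham}. By \eqref{eq:product}, the dual of $\Omega^1_{R/R_0}$ is $(u)^{\oplus n}$, where $(u) \subset R[[x]]$ is the ideal generated by $u_1, \dots, u_n$. By \eqref{eq:delta}, the dual of \eqref{eq:linear} is, up to signs, the sum of $n$ copies of the Koszul complex
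\begin{equation} \label{eq:koszul}
\cdots \to \Lambda^2 \otimes R[[x]] \to \Lambda^1 \otimes R[[x]] \to (u) \to 0,
\end{equation}
with differential $\sum_j u_j \partial_j$. Since $R[[x]] = R[[z,u]]$, this complex has a continuous $R$-linear contracting homotopy. Its transpose splits \eqref{eq:linear}.

Lemma~\ref{lem:deRham} and \eqref{eq:product} now give $\h^\bullet(\bC_I) = R_0 \otimes \h^\bullet_{\mathrm{dR}}(GL_n)$. As $\delta h \cdot h^{-1} = -\Theta_0$, the second factor is represented by the cocycles $\eta(\Theta_0)$, which do not depend on $I$. For $e \in E$, the element $he \in \bC_I \otimes E$ is a cocycle. These cocycles identify $\bC_I \otimes E$ with a sum of copies of $\bC_I$, and they change from chart to chart by the transition functions of $E(N)$. Therefore
\[
\h^s(\bC_I \otimes E) = \Gamma(\cJ_I, E(N)) \otimes \h^s(\gl_n).
\]
On intersections of charts the same formula follows by localizing over $R_0$. The spectral sequence of the \v Cech double complex has all the stated properties.
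\end{proof}

\begin{proposition} \label{prop:bound}
For all $w > 0$ and $k \le 2n-2$,
\[
\dim \h_k(\g \otimes P)_w \le \sum_{j + s = k - n} p(j)\, \dim \h^s(\gl_n)\, \dim Z^{n+j}_w .
\]
\end{proposition}

\begin{proof}
Let $B$ be the localization of $C$ at a nonempty set of the variables $u_i(0)$. Some $u_i$ is then invertible in $B^0[[x]]$, and multiplication by $\theta_i/u_i$ contracts the whole Koszul complex $\Lambda \otimes B^0[[x]]$. The sum of $n$ copies of this complex is the dual of \eqref{eq:linear} for $R_0 = \kk$. By Lemma~\ref{lem:deRham}, $B$ is quasi-isomorphic to the de Rham complex of $B^0$. By Cartan's formula for the weight derivation, the latter is acyclic in positive weight.

Consequently, in positive weight, $C$ is quasi-isomorphic to the total complex of
\[
C \to \bigoplus_i C[u_i(0)^{-1}] \to \cdots \to C[u_1(0)^{-1}, \dots, u_n(0)^{-1}] .
\]
This sequence is exact except at the last term, where the cokernel is the local cohomology module $\mathcal H$ of $C$ along $u(0) = 0$. Thus $\h^k(C)_w = \h^{k-n}(\mathcal H)_w$.

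By \eqref{eq:deltau}, the filtration of $\mathcal H$ by the order of the pole is an exhaustive increasing filtration by subcomplexes. Its quotients are the complexes $\bC \otimes (\det V \otimes S^a V)$, $a \ge 0$. By \eqref{eq:ghost} and Proposition~\ref{prop:ss},
\[
\dim \h_k(\g \otimes P)_w \le \sum_{a \ge 0}\ \sum_{j+s = k-n} \dim \h^j(\cJ, \det N \otimes S^a N)_w\, \dim \h^s(\gl_n).
\]
Here $j \le n-2$, so Proposition~\ref{prop:J}(a) applies.
\end{proof}

\section{Transgression maps} \label{sec:transgression}

In this section we construct natural chain maps from $C_\bullet(\g \otimes A)$ to truncated de Rham complexes. For invariant polynomials on a Lie algebra such maps are due to Feigin \cite{Fei88} (see also \cite[\S 2]{Tel03}). For $W(n)$ we need more general elements of the Weil algebra.

\subsection{The Weil algebra}

Let $\cW$ be the Weil algebra of $\g$. It is the free supercommutative algebra on the coefficients of $n$ even elements $\xi^i = \sum_S \xi^i_S \theta^S$, placed in degree one, and on their images under the differential $D$, placed in degree two. It is acyclic in positive degrees. The curvature is
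\[
F^i = D\xi^i + \sum_j \xi^j \partial_j \xi^i \in \cW \otimes \Lambda .
\]
Let $\cF^i$ be the $i$-th power of the ideal of $\cW$ generated by the coefficients of the curvature. We use the same notation in the Weil algebra $\cW(\gl_n)$.

The sum of the spaces $\Hom(C_k(\g \otimes A), \Omega^i_A)$ is a differential supercommutative algebra under convolution. There is a unique homomorphism of differential algebras $\chi$ from $\cW$ to this algebra which sends a generator $\varphi \in (\Pi\g)^*$ to the $1$-cochain $X \otimes a \mapsto \varphi(X)a$. The corresponding curvature element goes to $X \otimes a \mapsto \pm \varphi(X)\, da$. Hence $\chi(\cF^i)$ takes values in forms of degree at least $i$.

Suppose now that $\omega \in \cF^a$ has degree $t$ and that $D\omega \in \cF^b$. Then $\chi(\omega)$ is closed modulo forms of degree at least $b$. Up to signs, its components therefore form a chain map, natural in $A$,
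\begin{equation} \label{eq:chain}
C_k(\g \otimes A) \longrightarrow \big(\Omega_A^{[a,b)}\big)^{t-k} .
\end{equation}

\subsection{A Thom map}

The next result supplies such elements $\omega$. On invariant polynomials it produces the invariants of $W(n)$ described in \cite{Ser99}.

\begin{lemma} \label{lem:thom}
There is a linear map $\Thom \colon \cW(\gl_n) \to \cW$ of degree $2n$ that commutes with $D$ and sends $\cF^i$ into $\cF^{n+i}$. Its composite with the restriction $\cW \to \cW(\g_0) = \cW(\gl_n)$ is, up to sign, multiplication by the determinant of the curvature.
\end{lemma}

\begin{proof}
Consider the odd derivation $\nabla = D + \sum_i \xi^i \partial_i$ of $\cW \otimes \Lambda$, and put $\Theta^i_j = \partial_j \xi^i$. We have $\nabla\theta_i = \xi^i$ and $\nabla \xi^i = F^i$, whence
\begin{equation} \label{eq:nabla}
\nabla^2 = \sum_i F^i \partial_i, \qquad
\nabla F^i = -\sum_j \Theta^i_j F^j, \qquad
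(\nabla\Theta + \Theta^2)^i_j = -\partial_j F^i .
\end{equation}
So $\nabla$ induces a differential on $(\cW \otimes \Lambda)/(F^1, \dots, F^n)$. Let $\kappa$ be the homomorphism of differential algebras from $\cW(\gl_n)$ to this quotient which sends the universal connection to $\Theta$.

The elements $F^i$ are odd, so their product $\Delta = F^1 \cdots F^n$ annihilates each of them. We may therefore define
\[
\Thom(x) = \partial_1 \cdots \partial_n \big(\Delta\, \kappa(x)\big) \in \cW .
\]
The last identity in \eqref{eq:nabla} gives $\Thom(\cF^i) \subseteq \cF^{n+i}$. The second one gives $\nabla \Delta = -(\tr\Theta)\Delta$, and so
\[
(\nabla + \tr\Theta)\big(\Delta\, \kappa(x)\big) = (-1)^n \Delta\, \kappa(Dx).
\]
For every $g \in \cW \otimes \Lambda$ we have $(\nabla + \tr\Theta)g = Dg + \sum_i \partial_i(\xi^i g)$, and $\partial_1 \cdots \partial_n$ kills the last sum. Since $\partial_1 \cdots \partial_n D = (-1)^n D\, \partial_1 \cdots \partial_n$, we obtain $D \Thom(x) = \Thom(Dx)$.

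After restriction to $\g_0$, both $\xi^i$ and $F^i$ are linear in $\theta$, and $\Theta$ is the universal connection. Then $\Delta$ is, up to sign, $\theta_1 \cdots \theta_n$ times the determinant of the curvature. This proves the last claim.
\end{proof}

\subsection{Vey monomials and the comparison map}

Let $c_j \in \cF^j \subset \cW(\gl_n)$, $1 \le j \le n$, be the coefficients of the characteristic polynomial of the curvature, with $c_n$ the determinant. Choose $e_j$ of degree $2j-1$ with $De_j = c_j$. By the classical transgression theorem, the images of $e_1, \dots, e_n$ modulo $\cF^1$ freely generate the exterior algebra $\h^\bullet(\gl_n)$.

For $J \subseteq \{1, \dots, n\}$ and a partition $\mu$ with parts at most $n$, consider the monomial $x = e_J c_\mu = \prod_{j \in J} e_j \prod_r c_{\mu_r}$, and set
\[
i(x) = n + |\mu|, \qquad s(x) = \sum_{j \in J}(2j-1).
\]
Then $\Thom(x)$ lies in $\cF^{i(x)}$ and has degree $2i(x) + s(x)$. The following condition is the one used for the Vey basis in \cite{God73}, without its truncation.

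\begin{definition} \label{def:vey}
A monomial $v = e_J c_\mu$ is a \emph{Vey monomial} if $J \neq \varnothing$ and no part of $\mu$ is smaller than $j = \min J$. In this case we put
\[
a_v = n + |\mu|, \qquad b_v = a_v + j, \qquad t_v = 2a_v + s(v), \qquad v' = e_{J \setminus \{j\}}\, c_j c_\mu .
\]
\end{definition}

By looking at the smallest index that occurs, one sees that every monomial other than $1$ is either $v$ or $v'$ for exactly one Vey monomial $v$, and not both. By Lemma~\ref{lem:thom},
\begin{equation} \label{eq:Dv}
\Thom(v) \in \cF^{a_v}, \qquad \Thom(v') \in \cF^{b_v}, \qquad D\Thom(v) \equiv \pm\Thom(v') \pmod{\cF^{b_v + 1}} .
\end{equation}
The element $\Thom(1) \in \cF^n$ is closed, so $\Thom(1) = D\omega_0$ for some $\omega_0$ of degree $2n-1$.

Let $\cD(A)$ be the chain complex with
\[
\cD_k(A) = \big(\Omega_A^{[0,n)}\big)^{2n-1-k} \oplus \bigoplus_v \big(\Omega_A^{[a_v, b_v)}\big)^{t_v - k},
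\]
where $v$ runs over the Vey monomials. The sum is finite for each $k$, and $\cD_k(A) = 0$ for $k < n$. Applying \eqref{eq:chain} to $\omega_0$ and to the elements $\Thom(v)$, we obtain a natural chain map
\[
\Phi_A \colon C_{>0}(\g \otimes A) \longrightarrow \cD(A).
\]

\begin{proposition} \label{prop:onto}
Let $P$ be a polynomial algebra in any set of variables. In positive weight, the map induced by $\Phi_P$ on $\h_k$ is bijective for $k \le 2n-2$ and surjective for $k = 2n-1$.
\end{proposition}

\begin{proof}
The claim passes to retracts and filtered colimits of augmented algebras. So we may assume that $P$ has $d$ variables, with $3n \le d < \infty$. Fix $k \le 2n-1$ and let $M$ be the positive weight part of $\h_k(\cD(P))$.

Let $a \ge 1$. If $b > a+1$, the cohomology of $\Omega_P^{[a,b)}$ consists of $Z^a$ in degree $a$ and of $\Omega_P^{b-1}/d\Omega_P^{b-2} \cong Z^b$ in degree $b-1$. If $b = a+1$, it is an extension of $Z^b$ by $Z^a$. For the summand indexed by $v$, attach $Z^{a_v}$ to $v$ and $Z^{b_v}$ to $v'$. In positive weight, the first summand of $\cD(P)$ contributes only $Z^n$, which we attach to the monomial $1$. Thus $M$ has a filtration with quotients
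\begin{equation} \label{eq:quotients}
Z^{i(x)}, \qquad x \text{ a monomial with } i(x) + s(x) = k .
\end{equation}

This filtration and the image of $\Phi_P$ are stable under all endomorphisms of the augmented algebra $P$. Under these endomorphisms, $Z^i$ is generated by the constant forms $\Lambda^i T^*$, because it is spanned by the forms $df_1 \cdots df_i$. So, for surjectivity, it suffices to show that the image contains the $GL(T)$-isotypic component of $M$ of type $\Lambda^i T^*$ for each $i$.

The $GL(T)$-module $Z^{i'}$ is a sum of hook Schur functors with exactly $i'$ rows. Hence this isotypic component has one copy of $\Lambda^i T^*$ for each $x$ in \eqref{eq:quotients} with $i(x) = i$. The projection onto that copy takes the value at the origin of a form (if $x = v$) or of its differential (if $x = v'$ or $x = 1$). By \eqref{eq:Dv} and the choice of $\omega_0$, its composite with $\Phi_P$ is, up to sign, the map
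\[
\psi_x \colon \h_k(\g \otimes P) \longrightarrow \Lambda^i T^*
\]
given by the value at the origin of the $i$-form component of $\chi(\Thom(x))$. By Schur's lemma, it remains to see that these maps $\psi_x$ are linearly independent.

Restrict them to $\gl_n \otimes P$. By Lemma~\ref{lem:thom}, $\psi_{e_J c_\mu}$ becomes the product of two classes. One is the class of $e_J$, pulled back from $\gl_n$ by evaluation at the origin. The other is the value of $\chi(c_n c_\mu)$ at the origin, which is a cocycle relative to $\gl_n$. By \cite{HS53}, multiplication gives an isomorphism of graded cohomology
\[
\h^\bullet(\gl_n) \otimes \h^\bullet(\gl_n \otimes P, \gl_n) \cong \h^\bullet(\gl_n \otimes P).
\]
The classes of the $e_J$ are linearly independent. So are the relative classes: for $h \in \gl_n$, the value of $\chi(c_n c_\mu)$ on the cycle $(h \otimes x_1) \wedge \dots \wedge (h \otimes x_i)$ is $\pm\, i!\, (c_n c_\mu)(h)\, dx_1 \cdots dx_i$. This proves surjectivity for $k \le 2n-1$.

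Finally, let $k \le 2n-2$. By \eqref{eq:quotients}, $\dim M_w$ equals the upper bound for $\dim \h_k(\g \otimes P)_w$ in Proposition~\ref{prop:bound}. So the surjection is a bijection.
\end{proof}

\section{Extensions} \label{sec:ext}

We now pass from polynomial algebras to arbitrary ones. By \eqref{eq:resolve} and \eqref{eq:HC}, applying $\Phi$ to a simplicial resolution of $A$ gives natural maps
\begin{equation} \label{eq:main}
\h_k(W(n) \otimes A) \longrightarrow \HC^{(n-1)}_{k-1}(A) \oplus \bigoplus_v \h^{t_v - k}\big(\dR^{[a_v, b_v)} A\big), \qquad k > 0,
\end{equation}
where $v$ runs over the Vey monomials of Definition~\ref{def:vey}. The following is the main result of the paper.

\begin{theorem} \label{thm:main}
Let $n \ge 2$, and let $A$ be any associative, commutative $\kk$-algebra with unit. The map \eqref{eq:main} is an isomorphism for $0 < k \le 2n-2$ and is surjective for $k = 2n-1$. In particular, for $0 < k \le 2n-2$, the space $\Ext^k_{W(n) \otimes A}(\kk, \kk)$ is the dual of the right-hand side of \eqref{eq:main}.
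\end{theorem}

\begin{proof}
Let $Q(A)$ be the cone of $\Phi_A$, and let $P_\bullet \to A$ be a simplicial resolution. We must show that $\h_k(\Tot Q(P_\bullet)) = 0$ for $k \le 2n-1$.

For a polynomial algebra $P$, the map $Q(\kk) \to Q(P)$ is injective, and its cokernel is the positive weight part of $Q(P)$. By Proposition~\ref{prop:onto}, this cokernel has no homology in degrees $k \le 2n-1$. The same then holds for $\Tot\big(Q(P_\bullet)/Q(\kk)\big)$. Hence, for every $A$, the map
\begin{equation} \label{eq:unit}
\h_k(Q(\kk)) \longrightarrow \h_k(\Tot Q(P_\bullet))
\end{equation}
is surjective for $k \le 2n-1$. It remains to show that its source is zero.

Take $A = \kk \times \kk$. This algebra is smooth, so $\Tot Q(P_\bullet)$ is quasi-isomorphic to $Q(A)$. The two projections give a map $Q(A) \to Q(\kk) \oplus Q(\kk)$. We have $\cD(A) = \cD(\kk) \oplus \cD(\kk)$, so the two inclusions of $\g$ into $\g \oplus \g$ define a section of this map. Its composite with \eqref{eq:unit} is therefore surjective. But this composite is the diagonal map $\h_k(Q(\kk)) \to \h_k(Q(\kk))^{\oplus 2}$. Thus $\h_k(Q(\kk)) = 0$.
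\end{proof}

The Vey monomials that contribute in degrees up to $n+2$ are $e_1$, $e_1 c_1$ and $e_2$. This gives the first groups explicitly.

\begin{corollary} \label{cor:low}
For every $A$, we have $\h_k(W(n) \otimes A) = 0$ if $0 < k < n$, and
\begin{align*}
\h_n(W(n) \otimes A) &\cong \Omega_A^{n-1}/d\Omega_A^{n-2} && (n \ge 2), \\
\h_{n+1}(W(n) \otimes A) &\cong \HC^{(n-1)}_n(A) \oplus \Omega^n_A && (n \ge 3), \\
\h_{n+2}(W(n) \otimes A) &\cong \HC^{(n-1)}_{n+1}(A) \oplus \HH^{(n)}_{n+1}(A) \oplus \Omega_A^{n+1} \oplus \Omega_A^{n+1}/d\Omega_A^n && (n \ge 4).
\end{align*}
\end{corollary}

Next we consider the irreducible modules $L_\lambda$ of Section~\ref{ss:W}. For an ideal $\sfm \subset A$ with $A/\sfm = \kk$, let $\mathrm{ev}^*_\sfm L_\lambda$ be the pull-back of $L_\lambda$ along $\g \otimes A \to \g \otimes A/\sfm = \g$. It is an irreducible $\g \otimes A$-module.

\begin{theorem} \label{thm:irred}
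Let $A$ be any associative, commutative $\kk$-algebra with unit, let $\sfm$ be an ideal with $A/\sfm = \kk$, and let $\lambda$ be a partition with $0 < \ell(\lambda) < n$. For every integer $r < n - \ell(\lambda)$,
\[
\Ext^{|\lambda| + r}_{W(n) \otimes A}\big(\kk, \mathrm{ev}^*_\sfm L_\lambda\big)
\cong \bigoplus_{s + q = r} \h^s(\gl_n) \otimes \h_q(S_\lambda \mathbb L_\sfm)^* .
\]
In particular, these extension groups vanish in all degrees below $|\lambda|$.
\end{theorem}

\begin{proof}
Let $\fl(A) = \g_{\ge 0} + \g \otimes \sfm$. The module $\mathrm{ev}^*_\sfm L_\lambda$ is coinduced from the $\fl(A)$-module $S_\lambda V$. By Shapiro's lemma, the group in question is dual to $\h_{|\lambda| + r}(\fl(A), S_\lambda V^*)$.

Fix cocycles $\eta$ that represent a basis of $\h^\bullet(\gl_n)$. For an augmented polynomial algebra $P$ with augmentation ideal $\sfm_P$, the cocycles $\eta(\Theta_0) \cdot S_\lambda(du(0))$ define a chain map
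\[
\Psi_P \colon C_{|\lambda| + \bullet}\big(\fl(P), S_\lambda V^*\big) \longrightarrow \h_\bullet(\gl_n) \otimes S_\lambda(\sfm_P/\sfm_P^2),
\]
where the target has zero differential. This map is natural in $P$, as it is pulled back from the quotient $\gl_n \ltimes (\g_{-1} \otimes \sfm_P/\sfm_P^2)$ of $\fl(P)$.

Suppose first that $P$ has $d$ variables, with $3n \le d < \infty$. By \eqref{eq:ghost}, Proposition~\ref{prop:J}(b) and the description of the edge map in Proposition~\ref{prop:ss}, the transpose of $\Psi_P$ is injective on cohomology in degrees $r \le n - \ell(\lambda)$. For $r < n - \ell(\lambda)$ it is bijective, because the only nonzero $E_2$-term of total degree $r$ is $S_\lambda T \otimes \h^r(\gl_n)$. So the cone of $\Psi_P$ has no homology in degrees $r \le n - \ell(\lambda)$. By taking retracts and filtered colimits, this holds for every augmented polynomial algebra.

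Now apply $\Psi$ to a simplicial resolution $P_\bullet \to A$, augmented by means of $\sfm$. The total complex of the cones has no homology in the same degrees. As in \eqref{eq:resolve}, the total complex of the sources computes $\h_{|\lambda| + \bullet}(\fl(A), S_\lambda V^*)$. The total complex of the targets is $\h_\bullet(\gl_n) \otimes S_\lambda \mathbb L_\sfm$. The result follows by taking duals.
\end{proof}

\begin{example}[Smooth varieties]
Let $X = \Spec A$ be a smooth affine variety. If $\dim X < n$, then every summand indexed by a Vey monomial vanishes, and Theorem~\ref{thm:main} gives
\[
\Ext^k_{W(n) \otimes A}(\kk, \kk) \cong \h^{2n-1-k}_{\mathrm{dR}}(X)^*, \qquad 0 < k \le 2n-2 .
\]
These groups are finite dimensional and depend only on the de Rham cohomology of $X$. For the multiloop superalgebra $W(n) \otimes \kk[x_1^{\pm 1}, \dots, x_d^{\pm 1}]$ with $d < n$, the dimension is $\binom{d}{2n-1-k}$. If instead $\dim X \ge n$, then $\Ext^n_{W(n) \otimes A}(\kk, \kk)$ is infinite dimensional by Corollary~\ref{cor:low}.

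In any dimension, and at any closed point $\sfm$ of $X$, Theorem~\ref{thm:irred} gives
\[
\Ext^{|\lambda| + r}_{W(n) \otimes A}\big(\kk, \mathrm{ev}^*_\sfm L_\lambda\big) \cong \h^r(\gl_n) \otimes S_\lambda(\sfm/\sfm^2)^*, \qquad r < n - \ell(\lambda).
\]
For $\lambda = (1)$ the module $L_\lambda$ is the adjoint module, and the case $r = 0$ is the tangent space that appears in the description of first extensions in \cite[\S 5]{CM19}.
\end{example}

\begin{remark}
The range in Theorem~\ref{thm:main} is within one degree of the best possible. Indeed, take $A = P \times P$ with $P = \kk[x_1, \dots, x_n]$. The K\"unneth summand $\h_n(\g \otimes P)^{\otimes 2}$ of $\h_{2n}(\g \otimes A)$ is nonzero, and it lies in the kernel of \eqref{eq:main} because both projections kill it. We have not proved injectivity in degree $2n-1$. The general problem of computing all extensions between all irreducible modules of a map superalgebra also remains open: the results above concern only $W(n)$, the modules $\kk$ and $\mathrm{ev}^*_\sfm L_\lambda$, and the stated degrees.
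\end{remark}

\end{document}
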